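\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhofib}{\rho_{\mathrm{fib}}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\cov}{\mathrm{cov}}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{rem}[definition]{Remark}
\numberwithin{equation}{section}

\title{\Large\textsc{A Short Route to Strangely Dispersed Minimal Sets in the
Forced Arnold Circle Map}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glendinning, J\"ager and Stark proved that, for strong enough forcing, the
non-invertible quasiperiodically forced Arnold circle map realises each of its
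rotation numbers on a strangely dispersed minimal set of zero entropy. We give
a short, self-contained proof. The minimal sets are cut out by a single
inequality, with no auxiliary monotone maps, and their dispersion is read off
from one locally constant function. The forcing amplitude required drops from
$3/2$ to $1$. The accompanying results on rotation intervals and entropy of
uniquely ergodically forced circle endomorphisms are recovered as well.
\end{abstract}

\section{Introduction}

The quasiperiodically forced (QPF) Arnold circle map is the map of $\T^2$ given
by
\begin{equation}\label{e.arnold}
f(\theta,x)=\Big(\theta+\omega,\ x+\tau+\frac{\alpha}{2\pi}\sin(2\pi x)
+\beta\sin(2\pi\theta)\bmod 1\Big),
\end{equation}
where $\T^1=\R/\Z$ and $\omega$ is irrational. It became a standard model after
the discovery of strange nonchaotic attractors \cite{GOPY,DGO}. For
$|\alpha|\le1$ its fibre maps are monotone, and all orbits have the same
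rotation number by a theorem of Herman \cite{Her,SFGP}. For $|\alpha|>1$ there
may be a whole interval of rotation numbers. Since $f$ has no periodic points,
one is led to ask what the minimal sets carrying these numbers look like.

Glendinning, J\"ager and Stark \cite{GJS} showed that if $\alpha>1$ and
$|\beta|\geq3/2$, then every rotation number is carried by a minimal set which
they called \emph{strangely dispersed}: each of its components lies in one
fibre, yet each of its open pieces projects onto a set with interior. For QPF
homeomorphisms, this structure had been studied by J\"ager and Keller \cite{JK},
and examples of low regularity were built in \cite{BCJL}.

The proof in \cite{GJS} adapts a classical method for unforced maps
\cite{Boy,CGT,Mis,ALM}. One constructs a homotopy of monotone maps between the
lower and upper envelopes of $f$, shows that they differ from $f$ only on their
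plateaus, applies Herman's theorem and the continuity of the rotation number to
them, and finds orbits that avoid all plateaus. The recent extension to random
maps by Li, Lloyd and Roma\~na \cite{LLR} relies on the same homotopy.
Dispersion is then obtained in \cite{GJS} by finding a steep curve in the
preimage of a plateau, and using it to enclose the minimal set in an open set
whose lift to the plane has bounded components.

Here both constructions are removed. Inequality (\ref{e.def}) below directly
defines a closed family of sets on which $f$ itself preserves order, and the
properties we need take a few lines each (Lemma~\ref{l.sets}). No map other
than $f$ is iterated, and no result on rotation numbers is quoted. For
dispersion, it turns out to be enough that the minimal set has one non-empty
open and closed subset which misses a fibre (Proposition~\ref{p.criterion}).
The integer part of the lifted map provides such a subset. Beyond compactness
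and the intermediate value theorem, the proof of the main theorem uses only the
Krylov--Bogolyubov argument, Baire's theorem and the unique ergodicity of
irrational rotations.

Some ideas are inherited. Sweeping out the rotation interval by a one-parameter
family of ordered sets is the strategy of the classical papers just cited, and
the averaging in Lemma~\ref{l.rotation} goes back to Herman. Other debts are
noted where they occur.

\section{Main Results}

Let $r$ be a continuous map of a compact metric space $\Theta$ with exactly one
invariant probability measure $\mu$. Put $X=\Theta\times\T^1$, and write
$\pi:\Theta\times\R\to X$ and $\pi_1:X\to\Theta$ for the projections. A
\emph{uniquely ergodically forced (UEF) circle endomorphism} will mean a map
$f:X\to X$ with a continuous lift
\[
F(\theta,x)=(r(\theta),F_\theta(x)),\qquad F_\theta(x+1)=F_\theta(x)+1 .
\]
This includes all maps called homotopic to the identity in \cite{GJS}. The QPF
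case is that of an irrational rotation $r(\theta)=\theta+\omega$ of
$\Theta=\T^1$. With $F^n_\theta=F_{r^{n-1}(\theta)}\circ\dots\circ F_\theta$,
the displacements
\[
D_n(\pi(\theta,x)):=F^n_\theta(x)-x
\]
are continuous functions on $X$, and $D_n=\sum_{j<n}D_1\circ f^j$. The
\emph{fibred rotation interval} is
\[
\rhofib(F):=\Big\{\limsup_{n\to\infty}D_n(z)/n \ \Big|\ z\in X\Big\}.
\]
A set $K$ is \emph{invariant} if $f(K)\subseteq K$. A non-empty compact
invariant set is \emph{minimal} if each of its forward orbits is dense in it.
Every non-empty compact invariant set contains a minimal one.

The first two statements correspond to Theorems 2.2 and 2.3 of \cite{GJS}. (We
use the numbering of the arXiv version.)

\begin{thm}\label{t.rotation}
For a UEF circle endomorphism $f$ with lift $F$, the set $\rhofib(F)$ is a
compact interval, possibly a point. Each $\rho\in\rhofib(F)$ admits a minimal
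set $M_\rho$ such that
\begin{enumerate}
\item[(i)] $D_n/n\to\rho$ uniformly on $M_\rho$;
\item[(ii)] $\htop(f|_{M_\rho})\le\htop(r)$. In particular,
$\htop(f|_{M_\rho})=0$ in the QPF case.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{GJS}, (ii) is stated with entropy zero for every UEF map. This needs
$\htop(r)=0$, which unique ergodicity does not imply \cite{HK}. Indeed, the
compact invariant set $\pi_1(M_\rho)$ carries $\mu$, so by the variational
principle equality holds in (ii).
\end{rem}

\begin{thm}\label{t.entropy}
A UEF circle endomorphism whose rotation interval is not a point has positive
topological entropy.
\end{thm}

Theorem~\ref{t.rotation}(i) is proved in Section~\ref{s.order}, and the
statements on entropy in Section~\ref{s.entropy}. Theorem~\ref{t.entropy} is
not needed for what follows.

\begin{definition}[\cite{GJS}]\label{d.sd}
A subset $M\subseteq\T^2$ is a \emph{strangely dispersed minimal set} of a QPF
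circle endomorphism if
\begin{enumerate}
\item[(i)] $M$ is minimal;
\item[(ii)] $\pi_1$ is constant on each connected component of $M$;
\item[(iii)] $\pi_1(U\cap M)$ has non-empty interior whenever $U$ is open and
meets $M$.
\end{enumerate}
\end{definition}

The main result is Theorem 2.6 of \cite{GJS}, with weaker hypotheses in (a).

\begin{thm}\label{t.main}
Let $f$ be the map (\ref{e.arnold}), with $\omega$ irrational and
$\tau,\alpha,\beta\in\R$, and let $F$ be a lift.
\begin{enumerate}
\item[(a)] If $|\alpha|>1$ and $|\beta|\ge1$, then each $\rho\in\rhofib(F)$
admits a strangely dispersed minimal set $M_\rho$ on which $D_n/n\to\rho$
uniformly and $f$ has zero topological entropy.
\item[(b)] If $|\alpha|\ge\frac52\pi$, then the length of $\rhofib(F)$ is at
least $1$.
\end{enumerate}
\end{thm}

\begin{rem}
Sets $M_\rho$ with different $\rho$ are disjoint, so (a) and (b) together give
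uncountably many strangely dispersed minimal sets. The proof of (a) applies to
any QPF map with $F_\theta(x)=G(x)+g(\theta)$, provided that $G$ is not
monotone and $\max g-\min g\ge2$.
\end{rem}

\section{Ordered Sets and Rotation Numbers: Proof of
Theorem~\ref{t.rotation}(i)}\label{s.order}

We want to select preimages under $F_\theta$ in an order-preserving way. To
select a preimage of $y$, start at the point $y-F_\theta(0)-t$, where $t$ is a
parameter. Move right if the graph of $F_\theta$ is below height $y$ there, and
left if it is above, until height $y$ is reached. The following is a closed
version of this rule.

For $t\in\R$, let $A_t\subseteq X$ consist of the points $\pi(\theta,x)$ such
that
\begin{equation}\label{e.def}
\begin{gathered}
\big(F_\theta(\xi)-F_\theta(x)\big)(\xi-x)\ \ge\ 0\\
\text{for all $\xi$ between $x$ and }\ p:=F_\theta(x)-F_\theta(0)-t,
\end{gathered}
\end{equation}
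endpoints included. We call $p$ the \emph{anchor} of $x$. Adding $1$ to $x$
adds $1$ to $p$, so the condition depends only on $\pi(\theta,x)$. Writing
$\xi=x+s(p-x)$ with $s\in[0,1]$, we see that $\{(t,z)\mid z\in A_t\}$ is
closed. Let $A_{t,\theta}:=\{x\in\R\mid\pi(\theta,x)\in A_t\}$ and
$T:=1+2\max|D_1|$.

\begin{lem}\label{l.sets}
For all $t$ and $\theta$:
\begin{enumerate}
\item[(i)] $F_\theta(A_{t,\theta})=\R$.
\item[(ii)] $F_\theta$ is non-decreasing on $A_{t,\theta}$.
\item[(iii)] If $x\in A_{T,\theta}$ and $\xi\le x$, then
$F_\theta(\xi)\le F_\theta(x)$. If $x\in A_{-T,\theta}$ and $\xi\ge x$, then
$F_\theta(\xi)\ge F_\theta(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) All preimages of $y\in\R$ have the same anchor $p$. If $F_\theta(p)\le y$,
take the smallest preimage $x\ge p$. Otherwise take the largest preimage
$x\le p$. By the intermediate value theorem, $x$ exists and satisfies
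(\ref{e.def}).

(ii) Suppose that $x<x'$ lie in $A_{t,\theta}$ and $F_\theta(x)>F_\theta(x')$.
Then their anchors satisfy $p>p'$. Let $\xi$ be the point of $[x,x']$ closest
to $p$. Either $\xi=x$ or $x<\xi\le p$, so $F_\theta(\xi)\ge F_\theta(x)$.
Either $\xi=x'$ or $p'<p\le\xi<x'$, so $F_\theta(\xi)\le F_\theta(x')$. This is
a contradiction.

(iii) For $t=T$ we have $p\le x-1$. Hence $F_\theta\le F_\theta(x)$ on
$[x-1,x]$, and then on $(-\infty,x]$ because
$F_\theta(\xi-1)<F_\theta(\xi)$. The case $t=-T$ is symmetric.
\end{proof}

Now put
\[
K_t:=\bigcap_{n\ge0}f^{-n}(A_t),\qquad
K_{t,\theta}:=\{x\in\R\mid\pi(\theta,x)\in K_t\}.
\]
Each $K_t$ is compact and invariant, and $\{(t,z)\mid z\in K_t\}$ is closed.
Taking successive preimages with Lemma~\ref{l.sets}(i) shows that every finite
intersection $\bigcap_{n\le N}f^{-n}(A_t)$ meets every fibre. By compactness,
so does $K_t$. (Coincidence sets are pulled back in this way in \cite{LLR}.)
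By Lemma~\ref{l.sets}(ii),
\begin{equation}\label{e.order}
F^n_\theta\text{ is non-decreasing on }K_{t,\theta}\text{ for all }n\ge0 .
\end{equation}

\begin{lem}\label{l.rotation}
There is a continuous function $R:\R\to\R$ such that, for each $t$,
$D_n/n\to R(t)$ uniformly on $K_t$.
\end{lem}

\begin{proof}
Two points of $K_t$ over $\theta$ have lifts with $x\le x'\le x+1$. By
(\ref{e.order}), $F^n_\theta(x)\le F^n_\theta(x')\le F^n_\theta(x)+1$, so the
values of $D_n$ at these points differ by at most $1$. Let $u_n(\theta)$ be the
maximum of $D_n$ on the fibre of $K_t$ over $\theta$; this is a bounded upper
semicontinuous function. Any invariant probability measure $\nu$ on $K_t$
projects to $\mu$, so
\[
\int u_n\,d\mu-1\ \le\ \int D_n\,d\nu\ =\ n\int D_1\,d\nu\ \le\ \int u_n\,d\mu .
\]
Dividing by $n$ and letting $n\to\infty$, we see that $R(t):=\int D_1\,d\nu$
does not depend on $\nu$.

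Suppose now that $t_j\to t$, $z_j\in K_{t_j}$ and $n_j\to\infty$. Every
weak-$*$ limit point of the measures $\frac1{n_j}\sum_{i<n_j}\delta_{f^i(z_j)}$
is invariant. It is supported in $K_t$, since $\{(t,z)\mid z\in K_t\}$ is
closed. Integrating $D_1$ therefore gives
\[
D_{n_j}(z_j)/n_j\ \longrightarrow\ R(t).
\]
With $t_j\equiv t$, this is uniform convergence on $K_t$. For arbitrary
$t_j\to t$ we can then choose $n_j\ge j$ with
$|D_{n_j}(z_j)/n_j-R(t_j)|<1/j$, and we obtain $R(t_j)\to R(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rotation}(i)]
Given $(\theta,x)$, choose $x^\pm\in K_{\pm T,\theta}$ with $x^-\le x\le x^+$.
Lemma~\ref{l.sets}(iii) and induction give
$F^n_\theta(x^-)\le F^n_\theta(x)\le F^n_\theta(x^+)$, so
$\rhofib(F)\subseteq[R(-T),R(T)]$. Conversely, every $\rho$ in this interval
equals $R(t)$ for some $t$, by continuity. Let $M_\rho$ be any minimal subset
of $K_t$. Then (i) holds by Lemma~\ref{l.rotation}, and
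$\rhofib(F)=[R(-T),R(T)]$.
\end{proof}

\section{Topological Entropy: Proof of Theorems~\ref{t.entropy}
and~\ref{t.rotation}(ii)}\label{s.entropy}

Give $X$ the maximum metric $d$ and put
$d_n(z,z')=\max_{0\le j<n}d(f^j(z),f^j(z'))$. For compact $S\subseteq X$, let
$\cov(S,n,\eps)$ be the least number of sets of $d_n$-diameter at most $\eps$
that cover $S$, and let
\[
h(f,S):=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log\cov(S,n,\eps).
\]
If $S$ is invariant, this is $\htop(f|_S)$. The next proof is the horseshoe
argument of \cite{GJS}, with the pigeonhole principle in place of a finite
covering space.

\begin{proof}[Proof of Theorem~\ref{t.entropy}]
Since $R(T)>R(-T)$, there is an $N$ with
$\min_{K_T}D_N\ge\max_{K_{-T}}D_N+4$. Every closed unit interval meets both
$K_{T,\theta}$ and $K_{-T,\theta}$. Its image under $F^N_\theta$ thus has
length at least $3$, and contains two closed unit intervals at distance $1$
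from each other. Repeating this $n$ times and pulling back, we find $2^n$
points in $\{\theta\}\times[0,1]$, any two of which are at least $1$ apart
after $j$ iterations of $F^N$, for some $j\le n$.

Choose an integer $q\ge2$ such that $|x-x'|\le1/q$ implies
$|F^N_\eta(x)-F^N_\eta(x')|\le1/2$ for all $\eta\in\Theta$. At least $2^n/q$ of
our points lie in one interval of length $1/q$. When two of these first become
more than $1/q$ apart under $F^N$, they are at most $1/2$ apart, so their
distance on the circle also exceeds $1/q$. Hence $\cov(X,nN+1,1/q)\ge2^n/q$,
and $\htop(f)\ge(\log2)/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rotation}(ii)]
It suffices to bound the entropy of $K=K_t$. Fix $\theta$, $n$ and $\eps$, and
let $\Sigma(x)=\sum_{j<n}F^j_\theta(x)$. By (\ref{e.order}) each summand is
non-decreasing on $K_{t,\theta}$, so on this set
\[
d_n\big(\pi(\theta,x),\pi(\theta,x')\big)\le|\Sigma(x)-\Sigma(x')| .
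\]
For $x_0\in K_{t,\theta}$, the function $\Sigma$ maps
$K_{t,\theta}\cap[x_0,x_0+1]$ into $[\Sigma(x_0),\Sigma(x_0)+n]$. Cutting this
interval into pieces of length at most $\eps$ gives
\begin{equation}\label{e.linear}
\cov\big(K\cap\pi_1^{-1}(\theta),n,\eps\big)\le m:=\lceil n/\eps\rceil .
\end{equation}
As in \cite{GJS}, we can conclude by Bowen's inequality
\cite[Theorem 17]{Bow}. For the factor map $\pi_1$ of $K$ onto $\Theta$, it
states that
\[
\htop(f|_K)\le\htop(r)+\sup_\theta h\big(f,K\cap\pi_1^{-1}(\theta)\big),
\]
and the supremum vanishes by (\ref{e.linear}).

In the QPF case Bowen's argument is short enough to include. Enlarge the $m$
sets in (\ref{e.linear}) to open sets of $d_n$-diameter at most $2\eps$. By
compactness they cover the part of $K$ over a neighbourhood of $\theta$. By
Lebesgue's number lemma, there is a $q\in\N$ such that the part of $K$ over any
arc of length $1/q$ has a cover by $m$ sets of $d_n$-diameter at most $2\eps$.
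Divide $\T^1$ into $q$ such arcs $J$. For $z\in K$ over $J$ and $0\le i<k$,
record a member of the cover over $J+in\omega$ that contains $f^{in}(z)$. This
shows that $\cov(K,kn,2\eps)\le qm^k$ for all $k$. The growth rate at scale
$2\eps$ is therefore at most $\frac1n\log\lceil n/\eps\rceil$. As $n$ is
arbitrary, it is zero.
\end{proof}

\section{Strangely Dispersed Minimal Sets: Proof of
Theorem~\ref{t.main}}\label{s.dispersed}

The following criterion takes the place of \cite[Proposition 5.1]{GJS}. As
there, and earlier in \cite{JK}, minimality is used to move a component around
while its projection keeps its length. Property (iii) is the familiar
semi-openness of factor maps between minimal systems.

\begin{prop}\label{p.criterion}
Let $M$ be a minimal set of a QPF circle endomorphism. If $M$ has a non-empty,
relatively open and closed subset $V$ with $\pi_1(V)\ne\T^1$, then $M$ is
strangely dispersed.
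\end{prop}

\begin{proof}
Suppose that $\pi_1$ is not constant on a component $C$ of $M$. Then $\pi_1(C)$
contains an open arc of some radius $\delta>0$ centred at $\pi_1(z)$, for some
$z\in C$. Whenever $f^n(z)\in V$, the connected set $f^n(C)$ lies in $V$, so
$\pi_1(V)$ contains the open arc of radius $\delta$ centred at $\pi_1(f^n(z))$.
These orbit points are dense in $V$, so these arcs cover $\pi_1(V)$. Thus
$\pi_1(V)$ is open, as well as compact and non-empty. It must be all of $\T^1$,
contrary to assumption. This proves (ii) in Definition~\ref{d.sd}.

For (iii), let $W\subseteq U\cap M$ be compact with non-empty interior in $M$.
Every orbit in $M$ enters $W$, so the closed sets $\pi_1(W)-n\omega$, $n\ge0$,
cover $\pi_1(M)=\T^1$. By Baire's theorem, $\pi_1(W)$ has non-empty interior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
We may take
\[
F_\theta(x)=G(x)+\beta\sin(2\pi\theta),\qquad
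G(x)=x+\tau+\frac{\alpha}{2\pi}\sin(2\pi x).
\]

\emph{Part (a).} Let $M=M_\rho\subseteq K_t$ be the minimal set constructed
above. In view of Theorem~\ref{t.rotation}, we only need to find a set $V$ as
in Proposition~\ref{p.criterion}.

Condition (\ref{e.def}) involves only differences of values of $F_\theta$, so
$B:=A_{t,\theta}=B+1$ does not depend on $\theta$. By Lemma~\ref{l.sets}(ii),
$G$ is non-decreasing on $B$. Since $|\alpha|>1$, it is not non-decreasing on
$\R$, so there is a point $a\notin B$. We may therefore regard $M$ as a subset
of $\T^1\times(a,a+1)$. By invariance, $F_\theta(x)\notin a+\Z$ for
$(\theta,x)\in M$. Hence
\[
(\theta,x)\longmapsto\lfloor F_\theta(x)-a\rfloor
\]
is locally constant on $M$. Let $V$ be a non-empty level set of this function;
it is open and closed in $M$.

Suppose that $V$ contains points $(\frac14,x)$ and $(\frac34,x')$. As
$x,x'\in B$ and $|x-x'|<1$, monotonicity on $B$ gives $|G(x)-G(x')|\le1$.
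Consequently
\[
2|\beta|\ \le\ |F_{1/4}(x)-F_{3/4}(x')|+|G(x)-G(x')|\ <\ 1+1,
\]
which contradicts $|\beta|\ge1$. So $\pi_1(V)\ne\T^1$.

\emph{Part (b).} We use the same estimate as \cite{GJS}. Take
$x^\pm_0\in K_{\pm T,0}$ with $x_0^+\ge x_0^-$, and let
$x_n^\pm=F_0^n(x_0^\pm)$. We claim that $x_n^+\ge x_n^-+n$ for all $n$. Assume
this for some $n$, and choose $u$ with $\alpha\sin(2\pi u)=|\alpha|$ and
$u\le x_n^-+n<u+1$. Then $u\le x_n^+$ and $x_n^-\le u+\frac32-n$, so
Lemma~\ref{l.sets}(iii) yields
\[
x_{n+1}^+-x_{n+1}^-\ \ge\ F_{n\omega}(u)-F_{n\omega}\big(u+\tfrac32-n\big)
\ =\ n-\frac32+\frac{|\alpha|}{\pi}\ \ge\ n+1 .
\]
This proves the claim, and hence $R(T)\ge R(-T)+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} L.~Alsed\`a, J.~Llibre and M.~Misiurewicz, \emph{Combinatorial
Dynamics and Entropy in Dimension One}, World Scientific, 1993.

\bibitem{BCJL} F.~B\'eguin, S.~Crovisier, T.~J\"ager and F.~Le~Roux, Denjoy
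constructions for fibered homeomorphisms of the torus, \emph{Trans. Amer. Math.
Soc.} 361 (2009); arXiv:0707.4373.

\bibitem{Bow} R.~Bowen, Entropy for group endomorphisms and homogeneous spaces,
\emph{Trans. Amer. Math. Soc.} 153 (1971), 401--414.

\bibitem{Boy} P.~Boyland, Bifurcations of circle maps: Arnol'd tongues,
bistability and rotation intervals, \emph{Commun. Math. Phys.} 106 (1986),
353--381.

\bibitem{CGT} A.~Chenciner, J.-M.~Gambaudo and C.~Tresser, Une remarque sur la
structure des endomorphismes de degr\'e 1 du cercle, \emph{C. R. Acad. Sci.
Paris S\'er. I} 299 (1984), 145--148.

\bibitem{DGO} M.~Ding, C.~Grebogi and E.~Ott, Evolution of attractors in
quasiperiodically forced systems: from quasiperiodic to strange nonchaotic to
chaotic, \emph{Phys. Rev. A} 39 (1989), 2593--2598.

\bibitem{GJS} P.~A.~Glendinning, T.~J\"ager and J.~Stark, Strangely dispersed
minimal sets in the quasiperiodically forced Arnold circle map,
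\emph{Nonlinearity} 22 (2009), 835--854; arXiv:0807.4707.

\bibitem{GOPY} C.~Grebogi, E.~Ott, S.~Pelikan and J.~A.~Yorke, Strange
attractors that are not chaotic, \emph{Physica D} 13 (1984), 261--268.

\bibitem{HK} F.~Hahn and Y.~Katznelson, On the entropy of uniquely ergodic
transformations, \emph{Trans. Amer. Math. Soc.} 126 (1967), 335--360.

\bibitem{Her} M.~Herman, Une m\'ethode pour minorer les exposants de Lyapounov
et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold
et de Moser sur le tore de dimension 2, \emph{Comment. Math. Helv.} 58 (1983),
453--502.

\bibitem{JK} T.~J\"ager and G.~Keller, The Denjoy type of argument for
quasiperiodically forced circle diffeomorphisms, \emph{Ergodic Theory Dynam.
Systems} 26 (2006), 447--465.

\bibitem{LLR} Z.~Li, S.~Lloyd and S.~Roma\~na, Rotation sets and topological
entropy for random circle endomorphisms, arXiv:2606.16498 (2026).

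\bibitem{Mis} M.~Misiurewicz, Twist sets for maps of the circle, \emph{Ergodic
Theory Dynam. Systems} 4 (1984), 391--404.

\bibitem{SFGP} J.~Stark, U.~Feudel, P.~Glendinning and A.~Pikovsky, Rotation
numbers for quasi-periodically forced monotone circle maps, \emph{Dyn. Syst.}
17 (2002), 1--28.

\end{thebibliography}

\end{document}
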